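\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\Var}{\operatorname{Var}}

\title{Cutoff and Limit Profiles for the Facilitated Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The symmetric facilitated exclusion process (FEP) is a constrained lattice gas which, at densities above $1/2$, passes through transient states before relaxing on an ergodic component. For $k$ particles on a closed segment of $N$ sites, Ayre and Chleboun proved pre--cutoff and conjectured cutoff. We show that, for all $N/2<k<N$, the mixing time is
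\[
\frac{k^2}{\pi^2}\Bigl(8\log\frac{k}{2k-N}+\log\min(N-k,2k-N)\Bigr)+O(k^2),
\]
and that cutoff occurs if and only if $N-k\to\infty$. We also find the limit profile in every regime with cutoff. It is Gaussian when $2k-N\to\infty$, and belongs to an explicit family extending the Gumbel profile when $2k-N$ is fixed. On the circle we show that the mixing time is one quarter of the expression above, again up to $O(k^2)$. This gives cutoff in the intermediate regime left open by Massouli\'e.
\end{abstract}

\maketitle

\section{Introduction}

The facilitated exclusion process (FEP) is a lattice gas in which a particle may step to an empty neighbouring site only if the site on its other side is occupied. It goes back to work of Rossi, Pastor--Satorras and Vespignani \cite{RPV} on absorbing phase transitions. Below density $1/2$ a finite system freezes. Above density $1/2$ the clusters of holes are gradually broken up, and the system enters an ergodic component on which it can be mapped to the symmetric simple exclusion process (SSEP). Macroscopically, the first stage is described by a Stefan problem \cite{BES}.

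The study of mixing times for the FEP was begun by Ayre and Chleboun \cite{AC}. For the symmetric process with $k$ particles on a closed segment of $N$ sites, they proved pre--cutoff on the scale $N^2\log(N-k)$ when $N-k$ and $2k-N$ both diverge \cite[Theorem 2.1]{AC}, and they conjectured cutoff under the same assumptions. Later work has concentrated on the circle. There, Erignoux and Massouli\'e \cite{EM} located the hitting time of the ergodic component up to $O(k^2\log\log k)$, and predicted a window of order $k^2$. Massouli\'e \cite{Mas} proved cutoff for the mixing time when $N-k\to\infty$ and $\log(2k-N)/\log k$ tends to $0$ or $1$. For intermediate limits the two stages have comparable lengths, and only pre--cutoff was obtained.

More is known for the SSEP. Lacoin proved cutoff on the segment \cite{Lseg} and found the Gaussian profile on the circle \cite{Lprof}. Chen \cite{Chen} obtained Gaussian profiles on tori of dimension at least two, at densities bounded away from $0$ and $1$; see also the earlier preprint \cite{Chen21}. Hermon, Kozma and Salez \cite{HKS} proved cutoff on a large class of graphs, for densities that do not approach $0$ or $1$ polynomially fast.

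In this article we prove the conjecture of Ayre and Chleboun, and go on to determine the window and the profile. On the segment we compute the mixing time up to $O(k^2)$ for all $N/2<k<N$ (Theorem \ref{th:cutoff}). We identify the limit profile under the assumptions of their theorem (Theorem \ref{th:gauss}), and also in the remaining regime with cutoff, where $2k-N$ is bounded (Theorem \ref{th:crit}). On the circle we compute the mixing time up to $O(k^2)$ for all $N/2<k<N$ (Theorem \ref{th:circle}). We do not determine the profile on the circle, and we do not treat asymmetric rates.

The proofs use the SSEP with traps of \cite{EM}, which is the particle form of the lattice paths of \cite{AC}. When the FEP starts from a single block, the particles that escape the trap have a non--uniform macroscopic density. The second stage therefore starts far from equilibrium, and the lengths of the two stages add up. To obtain the profile we show that the SSEP on the segment, from any initial state and at any density, is close to an exponential tilt of equilibrium by its first Fourier mode. This description originates in \cite{Lprof}, and a comparison with a tilt, degree by degree, is made in \cite{Chen}. We follow \cite{HKS} in combining the octopus inequality \cite{CLR,AK} with harmonic analysis on the slice. We add to this an identification of the ground state in each degree, and a smoothing step that allows arbitrarily low densities. The monotone coupling of \cite{AC} then shows that the block is asymptotically the worst initial state. On the circle the new ingredient is a supermartingale built from pairs of particles and traps.

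\section{Notation and results}

The symmetric FEP is the Markov chain on configurations of $k$ particles and $N-k$ holes in which the moves
\[
110\to101\qquad\text{and}\qquad 011\to101
\]
occur at rate $1/2$ on each triple of consecutive sites. The sites form either the segment $[N]=\{1,\dots,N\}$ or the circle $\mathbb T_N=\mathbb Z/N\mathbb Z$. We assume that $N/2<k<N$.

On the segment the ergodic component $\mathcal E_{N,k}$ consists of the configurations with no adjacent holes and with both end sites occupied. The stationary law $\mu_{N,k}$ is uniform on $\mathcal E_{N,k}$. Writing $P^\xi_t$ for the law at time $t$ started from $\xi$, we set
\[
d_{N,k}(t)=\max_\xi\|P_t^\xi-\mu_{N,k}\|_{\TV},\qquad
T^{N,k}_{\rm seg}(\epsilon)=\inf\{t\ge0:d_{N,k}(t)\le\epsilon\}.
\]
The maximum includes the transient configurations. On the circle the ergodic component consists of the configurations with no adjacent holes, its uniform law is $\nu_{N,k}$, and $T^{N,k}_{\rm cir}(\epsilon)$ is defined in the same way. In both cases $\tau$ is the hitting time of the ergodic component. Cutoff means that $T(\epsilon)/T(1/4)\to1$ for all $\epsilon\in(0,1)$. Let
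\[
\Lambda_{N,k}=8\log\frac{k}{2k-N}+\log\min(N-k,2k-N).
\]
Note that $\Lambda_{N,k}\ge\log(N-k)$, and that $\Lambda_{N,k}$ is bounded when $N-k$ is bounded.

\subsection{Results for the segment}

\begin{theorem}[Cutoff]\label{th:cutoff}
For each $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ such that, for all $N/2<k<N$,
\[
\Bigl|T^{N,k}_{\rm seg}(\epsilon)-\frac{k^2}{\pi^2}\Lambda_{N,k}\Bigr|\le C_\epsilon k^2 .
\]
Along a sequence $k(N)$, cutoff occurs if and only if $N-k\to\infty$.
\end{theorem}

To state the profiles we use the parameters
\[
L=k-1,\qquad n=N-k,\qquad m=2k-N-1=L-n,
\]
\[
r=\min(m,n),\qquad \theta=m/L,\qquad v=\sqrt{mn/L},\qquad \kappa=\pi^2/8 .
\]
Thus $r/2\le v^2\le r$. For $x\in[0,1]$, the probability that a standard Brownian motion started from $x$ stays in $(-1,1)$ up to time $t$ is
\[
u(t,x)=\frac4\pi\sum_{j\text{ odd}}\frac{(-1)^{(j-1)/2}}{j}e^{-\kappa j^2t}\cos\frac{j\pi x}{2},
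\]
where $j$ runs over the positive odd integers. Put
\[
M(t)=\int_0^1u(t,x)\,dx=\frac1\kappa\sum_{j\text{ odd}}\frac{e^{-\kappa j^2t}}{j^2},\qquad
B(t)=\int_0^1u(t,x)\cos(\pi x)\,dx=\frac1\kappa\sum_{j\text{ odd}}\frac{e^{-\kappa j^2t}}{4-j^2}.
\]
For $\theta\in(0,1)$ define $t_\theta$ and $\beta(\theta)$ by
\[
M(t_\theta)=\theta,\qquad \beta(\theta)=\frac{B(t_\theta)}{\theta(1-\theta)} .
\]
The series for $M$ gives
\begin{equation}\label{eq:ttheta}
\theta\le e^{-\kappa t_\theta}\le\kappa\theta .
\end{equation}
The function $\beta$ extends to a positive continuous function on $[0,1]$, with $\beta(0)=1/3$ and $\beta(1)=1$. Indeed, $e^{\kappa t}B(t)$ increases strictly from $0$, the ratio $B(t)/M(t)$ tends to $1/3$ as $t\to\infty$, and the probability density $(1-u(t,\cdot))/(1-M(t))$ concentrates at $1$ as $t\to0$.

\begin{theorem}[Gaussian profile]\label{th:gauss}
Suppose that $N-k\to\infty$ and $2k-N\to\infty$, and let
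\[
t_*=L^2t_\theta+\frac{L^2}{\pi^2}\log\bigl(2\beta(\theta)^2v^2\bigr).
\]
Then, for every $s\in\mathbb R$,
\[
\lim_{N\to\infty}d_{N,k}(t_*+sL^2)=\erf\Bigl(\frac{e^{-\pi^2s/2}}{\sqrt8}\Bigr),
\qquad\text{where }\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-y^2}dy .
\]
\end{theorem}

The density is not assumed to converge. In the two extreme regimes the centring simplifies to
\[
t_*=\frac{L^2}{\pi^2}\Bigl(8\log\frac{8L}{\pi^2m}+\log\frac{2m}{9}+o(1)\Bigr)\ \text{ if }\theta\to0,\qquad
t_*=\frac{L^2}{\pi^2}\bigl(\log(2n)+o(1)\bigr)\ \text{ if }\theta\to1 .
\]

When $m$ is fixed, the fluctuations of $\tau$ contribute to the profile. Let $\rho_t$ be the density at time $t$ of a Brownian motion reflected in $[0,1]$ with initial density $\rho_0(x)=\frac\pi2\cos\frac{\pi x}2$. Let $G$ be a random variable such that $e^{-\kappa G}$ has the Gamma law with shape $m+1$ and rate $1$. Define
\[
F_s(\mathbf x)=\EE\Bigl[\mathbf 1_{\{G\le s\}}\prod_{i=1}^m\rho_{s-G}(x_i)\Bigr],\qquad
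\Psi_m(s)=\int_{[0,1]^m}\bigl(1-F_s(\mathbf x)\bigr)_+\,d\mathbf x .
\]
For $m=0$ the cube is a single point, and $\Psi_0(s)=1-\exp(-e^{-\kappa s})$.

\begin{theorem}[Critical profile]\label{th:crit}
Suppose that $m=2k-N-1\ge0$ is fixed, and let $t_c=\frac{8L^2}{\pi^2}\log\frac{8L}{\pi^2}$. Then, for every $s\in\mathbb R$,
\[
\lim_{N\to\infty}d_{N,k}(t_c+sL^2)=\Psi_m(s).
\]
\end{theorem}

Every sequence with cutoff has a subsequence to which Theorem \ref{th:gauss} or Theorem \ref{th:crit} applies. In both theorems the limit is attained by starting with all the particles packed against one end of the segment.

\subsection{Results for the circle}

\begin{theorem}\label{th:circle}
For each $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ such that, for all $N/2<k<N$,
\[
\Bigl|T^{N,k}_{\rm cir}(\epsilon)-\frac{k^2}{4\pi^2}\Lambda_{N,k}\Bigr|\le C_\epsilon k^2 .
\]
In particular, cutoff occurs whenever $N-k\to\infty$.
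\end{theorem}

For example, if $2k-N=k^{\alpha+o(1)}$ with $0<\alpha<1$, cutoff occurs at time $\frac{8-7\alpha}{4\pi^2}k^2\log k$. Thus the upper bound of \cite{Mas} is sharp to first order. To reach the precision $O(k^2)$ we remove the factor $\log\log k$ from the hitting time estimate of \cite{EM}.

\begin{prop}\label{prop:hit}
For the FEP on the circle, any initial configuration and any $s>0$,
\[
\PP\Bigl(\tau>\frac{1}{1-\cos(\pi/k)}\log\frac{k}{2k-N}+sk^2\Bigr)\le\frac1s .
\]
\end{prop}

\section{FEP on the segment}

We write $(x)_\ell=x(x-1)\cdots(x-\ell+1)$, and $o_\PP(1)$ for a quantity that tends to zero in probability. An event holds with high probability if its probability tends to one.

\subsection{Mapping to an exclusion process with traps}\label{sec:map}

We use the mapping of \cite{AC,EM} in the following form. If the particles of $\xi$ are at $x_1<\dots<x_k$, let
\[
A=\{i\in[L]:x_{i+1}=x_i+1\},\qquad D(i)=(x_{i+1}-x_i-2)_+\quad(i\in[L]),
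\]
and let $D(0)=x_1-1$ and $D(L+1)=N-x_k$. We say that the sites of $A$ carry \emph{walkers}, and that a site with $D(i)>0$ is a \emph{trap} of depth $D(i)$. The pair $(A,D)$ determines $\xi$. Writing $|D|=\sum_iD(i)$ and counting holes gives
\begin{equation}\label{eq:count}
|A|=m+|D| .
\end{equation}
Under the FEP dynamics the walkers perform an exclusion process on $[L]$ with rate $1/2$ in each direction, and they may also jump to $0$ or $L+1$ while that site is a trap. A walker that jumps onto a trap is removed, and the depth of the trap decreases by one. The ergodic component is $\{D\equiv0\}$. On it, $(A_t)$ is the SSEP with $m$ particles on $[L]$, and $\mu_{N,k}$ is the uniform law on sets of size $m$.

We construct the process by stirring. Give each edge $\{i,i+1\}$, $0\le i\le L$, a Poisson clock of rate $1/2$, and place a label on each site of $[L]$. A ring of an edge inside $[L]$ exchanges the two labels on it. A label \emph{visits} the sites that it occupies. It also visits $0$ if it is at $1$ when $\{0,1\}$ rings, and similarly for $L+1$. Each walker follows its label until that label visits a site which is currently a trap. The sites visited by a label form an interval. Since depths never increase,
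\begin{equation}\label{eq:avoid}
\text{the label of a walker alive at time $t$ has visited no site $x$ with $D_t(x)>0$.}
\end{equation}

Let $\tilde A_t$ be the set of positions at time $t$ of the labels that have not yet visited $L+1$. Let $\xi^-$ and $\xi^+$ be the configurations with all particles packed to the left and to the right. For $\xi^-$ we have $A=[L]$ and a single trap, at $L+1$. Hence, for the process started from $\xi^-$,
\begin{equation}\label{eq:block}
\tau=\inf\{t:|\tilde A_t|=m\},\qquad A_t=\tilde A_t\ \text{ for }t\le\tau,\qquad A_t\supseteq\tilde A_t\ \text{ for all }t .
\end{equation}

By reversibility, $\PP(x\in\tilde A_t)$ is the probability that the label started from $x$ has not visited $L+1$ by time $t$. This killed walk has eigenfunctions $\cos(\vartheta_j(x-\frac12))$ and decay rates $1-\cos\vartheta_j$, where $\vartheta_j=j\pi/(2L+1)$ and $j<2L$ is odd. Therefore
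\[
\PP(x\in\tilde A_t)=\frac{2}{2L+1}\sum_j(-1)^{(j-1)/2}\cot(\vartheta_j/2)\,e^{-t(1-\cos\vartheta_j)}\cos\bigl(\vartheta_j(x-\tfrac12)\bigr).
\]
We have $L^2(1-\cos\vartheta_j)\ge2j^2/9$, and $L^2(1-\cos\vartheta_j)=\kappa j^2+O(1/L)$ for fixed $j$. It follows that, for continuous $g$ and fixed $\delta>0$,
\begin{equation}\label{eq:mean}
\EE\sum_{x\in\tilde A_{tL^2}}g(x/L)=L\int_0^1u(t,x)g(x)\,dx+o\bigl(LM(t)\bigr),
\end{equation}
uniformly for $\delta\le t\le\delta^{-1}\log L$.

\begin{lemma}\label{lem:hit}
Let $\kappa_L=1-\cos\frac{\pi}{2L+1}$. For any initial configuration, $\PP(\tau>t)\le\frac{2L}{m+1}e^{-\kappa_Lt}$.
\end{lemma}

\begin{proof}
If $\tau>t$, then by \eqref{eq:count} and \eqref{eq:avoid} at least $m+1$ labels have not visited both $0$ and $L+1$. By symmetry the expected number of such labels is at most $2\EE|\tilde A_t|$, and $\EE|\tilde A_t|\le Le^{-\kappa_Lt}$ by the spectral theorem. Apply Markov's inequality.
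\end{proof}

\subsection{Monotonicity and negative correlations}

Let $p_t$ be the transition kernel of one label. Its decay rates are $1-\cos(j\pi/L)\ge2j^2/L^2$ for $0\le j<L$. Hence $p_t(x,y)\le L^{-1}(1+2\sum_{j\ge1}e^{-2tj^2/L^2})$, and so
\begin{equation}\label{eq:heat}
\max p_t\le3/\sqrt t\quad(0<t\le L^2),\qquad \max p_{L^2}\le1.3/L .
\end{equation}
For $L\ge2$ the spectral gap and the corresponding eigenfunction are
\[
\lambda=1-\cos\frac\pi L\in\Bigl[\frac2{L^2},\frac5{L^2}\Bigr],\qquad
\phi(x)=\sqrt2\cos\frac{\pi(x-1/2)}{L}.
\]
They satisfy $\sum_x\phi(x)=0$ and $\sum_x\phi(x)^2=L$. We set
\[
Y(A)=\sum_{x\in A}\phi(x).
\]

By \cite[Proposition 3.1]{AC}, the processes from all initial configurations can be coupled so that the order given by $x_i\le x_i'$ for all $i$ is preserved. The extreme configurations for this order are $\xi^-$ and $\xi^+$. On $\mathcal E_{N,k}$ we have $\mathbf 1_A(i)=2-x_{i+1}+x_i$, $x_1=1$ and $x_k=N$. Thus $Y$ equals a constant plus $\sum_{i=2}^L(\phi(i)-\phi(i-1))x_i$. Since $\phi$ is decreasing,
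\begin{equation}\label{eq:mono}
Y\text{ is a decreasing function on }\mathcal E_{N,k}.
\end{equation}

For the SSEP from a deterministic state, on the segment or the circle, Liggett's inequality \cite[Chapter VIII, Proposition 1.7]{Lig} gives
\begin{equation}\label{eq:nd}
\PP(I\subseteq A_t)\le\prod_{x\in I}\PP(x\in A_t)\qquad\text{for every set of sites }I.
\end{equation}
For $|I|=2$ this remains true if particles are also removed at constant rates from given sites, as they are for $\tilde A_t$. To see this, let $a_t(x)$ be the occupation probability of $x$. The function $a_t(x)a_t(y)-\PP(x,y\text{ occupied})$, $x\ne y$, vanishes at time zero. It solves the evolution equation of two killed stirring particles with the source $\frac12\mathbf 1_{\{x\sim y\}}(a_t(x)-a_t(y))^2\ge0$, and is therefore non--negative. Splitting $g$ into its positive and negative parts, we obtain for the occupied set $X_t$ of any of these processes
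\begin{equation}\label{eq:var}
\Var\sum_{x\in X_t}g(x)\le2\|g\|_\infty^2\,\EE|X_t| .
\end{equation}
Using also particle--hole symmetry, the SSEP on $[L]$ satisfies
\begin{equation}\label{eq:Y}
\EE\,Y(A_t)=e^{-\lambda t}Y(A_0),\qquad \Var Y(A_t)\le4r\le8v^2 .
\end{equation}

\subsection{Relaxation on the ergodic component}

Let $\mathcal P_j$ be the family of subsets of $[L]$ of size $j$. Norms and inner products on $\mathcal P_j$ are those of $L^2$ of the uniform probability. Let $W=Y/v$.

\begin{prop}\label{prop:ssep}
Let $r\ge1$, and let $f_t$ be the density of the SSEP on $\mathcal P_m$ started from a set $A$.
\begin{itemize}
\item[(a)] There is a universal constant $C$ such that $\|f_t-1\|\le Ce^{-\lambda s/25}$ for $t=L^2+\frac{\log r}{2\lambda}+s$ and $s\ge0$.
\item[(b)] Suppose that $r\to\infty$ and that $\lambda t-\log v$ is bounded. Then, uniformly in $A$, the number $a=e^{-\lambda t}Y(A)/v$ is bounded and
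\[
\bigl\|f_t-e^{aW-a^2/2}\bigr\|\to0 .
\]
The total variation distance to equilibrium is $\erf(|a|/\sqrt8)+o(1)$, uniformly in $A$.
\end{itemize}
\end{prop}

\begin{remark}
Since $\max_A|Y(A)|\sim\sqrt2L\sin(\pi\theta)/\pi$, part (b) gives the profile of the SSEP on the segment whenever $r\to\infty$. It is the profile of Theorem \ref{th:gauss}, with $t_\theta$ replaced by $0$ and $\beta(\theta)$ by $\sin(\pi\theta)/(\pi\theta(1-\theta))$.
\end{remark}

We first recall the harmonic decomposition of the slice; see \cite{Fil}, or \cite[Theorem 2]{HKS} and its proof. Let $\mathcal H_\ell$ be the space of functions $h$ on $\mathcal P_\ell$ with $\sum_{x\notin I}h(I\cup\{x\})=0$ for all $I\in\mathcal P_{\ell-1}$, with no condition when $\ell=0$. Let $\Pi$ be the orthogonal projection onto $\mathcal H_\ell$. For $h$ on $\mathcal P_\ell$ and $A\in\mathcal P_j$, let $U_jh(A)$ be the average of $h$ over the subsets of $A$ of size $\ell$. For $j\le L/2$ there is an orthogonal decomposition $L^2(\mathcal P_j)=\bigoplus_{\ell=0}^jU_j\mathcal H_\ell$, and
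\begin{equation}\label{eq:slice}
\|h\|^2=c_{j,\ell}\|U_jh\|^2\quad(h\in\mathcal H_\ell),\qquad
c_{j,\ell}=\frac{(j)_\ell\,(L-\ell)_\ell}{\ell!\,(L-j)_\ell}.
\end{equation}
The summands of index at most $\ell$ span the polynomials of degree at most $\ell$ in the occupation variables.

Let $\nabla_{xy}$ be the identity minus the operator that exchanges the sites $x$ and $y$. The SSEP has generator $-H$, where $H=\frac12\sum_{x<L}\nabla_{x,x+1}$. This operator commutes with $U_j$, its adjoint $U_j^*$, and $\Pi$.

For a symmetric stochastic matrix $Q$ let $H_Q=\sum_{x<y}Q(x,y)\nabla_{xy}$. We use the inequality of quadratic forms
\begin{equation}\label{eq:oct}
H_{p_w}\le wH\qquad(w>0),
\end{equation}
which is \cite[Proposition 3]{HKS} and builds on \cite{AK}. We recall its proof. The octopus inequality \cite[Theorem 2.3]{CLR} states that $\sum_{x<y}b_xb_y\nabla_{xy}\le(\sum_xb_x)\sum_xb_x\nabla_{ox}$ for any site $o$ and any non--negative weights $(b_x)_{x\ne o}$. Take $b_x=Q(o,x)$, add $Q(o,o)\sum_xb_x\nabla_{ox}$ to both sides, and sum over $o$. This gives $H_{Q^2}\le2H_Q$. Hence $H_{p_w}\le2^jH_{p_{w/2^j}}$, and the right side tends to $wH$ as $j\to\infty$.

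Extend a function $h$ on $\mathcal P_\ell$ to a symmetric function $\bar h$ on $[L]^\ell$ which vanishes when two coordinates agree. Give each point of $[L]^\ell$ the mass $1/(L)_\ell$, so that $h\mapsto\bar h$ is an isometry. Let $Q^{(i)}$ denote $Q$ acting on coordinate $i$. At a point with distinct coordinates,
\[
H_Qh=\sum_i(1-Q^{(i)})\bar h-\sum_{i\ne j}Q(x_i,x_j)\,\bar h .
\]
Together with \eqref{eq:oct}, this shows that for every $h$ on $\mathcal P_\ell$,
\begin{equation}\label{eq:free}
w\langle h,Hh\rangle\ge\sum_{i=1}^\ell\bigl\langle\bar h,(1-p_w^{(i)})\bar h\bigr\rangle-\ell^2\max p_w\,\|h\|^2 .
\end{equation}

\begin{lemma}\label{lem:spec}
For $1\le\ell\le L/2$ let $\gamma_\ell$ be the least eigenvalue of $H$ on $\mathcal H_\ell$, and let $\phi_\ell(I)=\prod_{x\in I}\phi(x)$ for $I\in\mathcal P_\ell$.
\begin{itemize}
\item[(a)] We have $\gamma_\ell\ge\ell\lambda(1-\delta_\ell)$, where $\delta_\ell=\min\{4(\ell/L)^{2/5},24/25\}$.
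\item[(b)] Fix $\ell$ and let $L\to\infty$. Then $\|\Pi\phi_\ell\|\to1$. If $\lambda t\to\infty$ and $\lambda t=O(\log L)$, then uniformly over functions $g$ on $\mathcal P_\ell$,
\[
\bigl\|e^{\ell\lambda t}e^{-tH}\Pi g-\langle g,\phi_\ell\rangle\Pi\phi_\ell\bigr\|=o(\|g\|).
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $h\in\mathcal H_\ell$, then $\bar h$ sums to zero in each coordinate. Hence \eqref{eq:free} gives
\begin{equation}\label{eq:gamma}
\gamma_\ell\ge\frac\ell w\bigl(1-e^{-\lambda w}-\ell\max p_w\bigr).
\end{equation}
We apply \eqref{eq:heat} with two choices of $w$. For $w=L^2$ the right side is at least $\ell L^{-2}(1-e^{-2}-0.65)\ge\ell\lambda/25$. For $w=zL^2$ with $z=(\ell/L)^{2/5}$, it is at least
\[
\ell\lambda(1-5z/2)-3\ell z/L^2\ge\ell\lambda(1-4z).
\]
This proves (a).

Now fix $\ell$ and keep the second choice of $w$. If $h\in\mathcal H_\ell$ is orthogonal to $\phi_\ell$, then $\bar h$ is orthogonal to $\phi^{\otimes\ell}$. For such $h$ the bound on the Rayleigh quotient in \eqref{eq:gamma} improves by $(e^{-\lambda w}-e^{-\lambda'w})/w\sim3\lambda$, where $\lambda'=1-\cos(2\pi/L)$. By the min--max principle, the second eigenvalue of $H$ on $\mathcal H_\ell$ is at least $(\ell+3-o(1))\lambda$.

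Since $\phi$ is bounded, $\|\phi_\ell\|^2=1+O(1/L)$. Since $\sum_x\phi(x)=0$, the average of $\phi_\ell(I\cup\{x\})$ over $x\notin I$ is $O(1/L)$, uniformly in $I\in\mathcal P_{\ell-1}$. For $i<\ell$ and $h\in\mathcal H_i$ we have $U_\ell h=U_\ell U_{\ell-1}h$, and therefore, by \eqref{eq:slice},
\[
\langle\phi_\ell,U_\ell h\rangle=O(\|h\|/L)=O(\|U_\ell h\|/L).
\]
Thus $\|\phi_\ell-\Pi\phi_\ell\|=O(1/L)$. Every term of the Dirichlet form of $\phi_\ell$ also occurs in the Dirichlet form of $\phi^{\otimes\ell}$ for $\ell$ independent walks. Hence
\[
\langle\Pi\phi_\ell,H\Pi\phi_\ell\rangle\le\langle\phi_\ell,H\phi_\ell\rangle\le\ell\lambda\,L^\ell/(L)_\ell .
\]
With (a), this shows that $\gamma_\ell=\ell\lambda(1+O(L^{-2/5}))$ and that the Rayleigh quotient of $\Pi\phi_\ell$ is $\gamma_\ell+o(\lambda)$. By the bound on the second eigenvalue, $\Pi\phi_\ell$ and $\phi_\ell$ are within $o(1)$ of a unit eigenvector for $\gamma_\ell$. Since $(\gamma_\ell-\ell\lambda)t\to0$ and $\lambda t\to\infty$, part (b) follows from the spectral theorem.
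\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ssep}]
Exchanging particles and holes changes the signs of both $a$ and $W$, so we may assume that $m=r\le L/2$. Let $g_\ell=U_m^*f_{L^2}$ be the density on $\mathcal P_\ell$ of a uniformly chosen subset of $A_{L^2}$ of size $\ell$. We use \eqref{eq:heat}, \eqref{eq:nd} and the bound $(j)_\ell\ge(j/e)^\ell$ for $j\ge\ell$. They give
\begin{equation}\label{eq:warm}
g_\ell(I)=\frac{(L)_\ell}{(m)_\ell}\PP(I\subseteq A_{L^2})\le\frac{(L)_\ell}{(m)_\ell}\Bigl(\frac{1.3\,m}{L}\Bigr)^\ell\le4^\ell,
\qquad c_{m,\ell}\le\frac{(2em)^\ell}{\ell!}.
\end{equation}
Put $t'=t-L^2$. By \eqref{eq:slice}, the component of $f_t$ in $U_m\mathcal H_\ell$ is
\begin{equation}\label{eq:comp}
f_{t,\ell}=c_{m,\ell}\,U_me^{-t'H}\Pi g_\ell .
\end{equation}

\emph{A bound for all degrees.} Suppose that $t'\ge0$ and $e^{-2\lambda t'}\le K/m$, where $K\ge1$. Then \eqref{eq:warm} and Lemma \ref{lem:spec}(a) give, for $1\le\ell\le m$,
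\[
\|f_{t,\ell}\|^2\le c_{m,\ell}\,16^\ell e^{-2\gamma_\ell t'}\le\bigl(32e^2K\,m^{\delta_\ell}/\ell\bigr)^\ell .
\]
If $\ell\le m^{49/50}$, then $\delta_\ell\le4m^{-1/125}$ and $m^{\delta_\ell}$ is bounded by a universal constant. Otherwise $m^{\delta_\ell}\le m^{24/25}\le\ell^{48/49}$. So, with a universal constant $C$,
\begin{equation}\label{eq:tail}
\|f_{t,\ell}\|^2\le\bigl(CK\ell^{-1/49}\bigr)^\ell ,
\end{equation}
which is summable in $\ell$. Taking $K=1$ bounds $\|f_t\|$ at time $L^2+\frac{\log m}{2\lambda}$. By Lemma \ref{lem:spec}(a) the spectral gap is at least $\lambda/25$, and (a) follows.

\emph{Fixed degree.} Assume the hypotheses of (b). Then \eqref{eq:tail} holds with a fixed $K$, and $a$ is bounded because $|Y|\le\sqrt2m\le2\sqrt2v^2$. It suffices to consider a sequence of initial sets along which $a$ converges. Fix $\ell\ge1$. We have $U_m\phi_\ell=(Y/m)^\ell+O(1/m)$, and $Y/m$ is bounded. Hence \eqref{eq:Y} gives
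\[
\langle g_\ell,\phi_\ell\rangle=\EE\,U_m\phi_\ell(A_{L^2})=\bigl(e^{-\lambda L^2}Y(A)/m\bigr)^\ell+o(1).
\]
Also $c_{m,\ell}\sim(m/v)^{2\ell}/\ell!$, so $\sqrt{c_{m,\ell}}\,e^{-\ell\lambda t'}$ is bounded. Let $e_\ell=\sqrt{c_{m,\ell}}\,U_m\Pi\phi_\ell$. From \eqref{eq:comp} and Lemma \ref{lem:spec}(b) we obtain
\begin{equation}\label{eq:fixed}
\|e_\ell\|\to1,\qquad\Bigl\|f_{t,\ell}-\frac{a^\ell}{\sqrt{\ell!}}\,e_\ell\Bigr\|\to0 .
\end{equation}

\emph{Identification of the limit.} Under the uniform law, $Y$ is the sum of a sample drawn without replacement from a bounded population of mean $0$ and variance $1$. By the central limit theorem for such samples \cite{Haj}, $W$ converges in law to a standard Gaussian. Hoeffding's inequality for sampling without replacement \cite{Hoe} gives
\begin{equation}\label{eq:hoe}
\langle1,e^{zW}\rangle\le e^{z^2m/v^2}\le e^{2z^2}\qquad(z\in\mathbb R).
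\end{equation}
So expectations of continuous functions of $W$ of at most exponential growth converge to their Gaussian values. In particular, the monic Hermite polynomials satisfy $\|\He_\ell(W)\|^2\to\ell!$.

The function $\He_\ell(W)-v^{-\ell}(m)_\ell U_m\phi_\ell$ is a polynomial of degree less than $\ell$ in the occupation variables. The component of $\He_\ell(W)$ in $U_m\mathcal H_\ell$ is therefore
\[
v^{-\ell}(m)_\ell\,U_m\Pi\phi_\ell=\bigl(\sqrt{\ell!}+o(1)\bigr)e_\ell .
\]
Its squared norm also tends to $\ell!$, so Pythagoras' theorem gives $\|\He_\ell(W)-\sqrt{\ell!}\,e_\ell\|\to0$. With \eqref{eq:fixed} we conclude that $\|f_{t,\ell}-a^\ell\He_\ell(W)/\ell!\|\to0$ for each $\ell$.

Finally, for fixed $\ell_0$, the Hermite expansion of the exponential gives
\[
\Bigl\|e^{aW-a^2/2}-\sum_{\ell\le\ell_0}\frac{a^\ell}{\ell!}\He_\ell(W)\Bigr\|^2=\sum_{\ell>\ell_0}\frac{a^{2\ell}}{\ell!}+o(1).
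\]
Letting $\ell_0\to\infty$ and using \eqref{eq:tail} proves the convergence in (b). The total variation distance is then $\frac12\langle1,|e^{aW-a^2/2}-1|\rangle+o(1)$. Up to $o(1)$, this is the distance $\erf(|a|/\sqrt8)$ between two Gaussian laws of variance $1$ whose means differ by $a$.
\end{proof}

\subsection{Scaling limit near criticality}

In this section $m$ is fixed. For $j\ge m$ and $\mathbf y\in[0,1]^j$, run independent reflected Brownian motions in $[0,1]$ from the points $y_i$, and remove the first $j-m$ of them to hit $1$. Let $R_t^{\mathbf y}$ be the sub--probability density on $[0,1]^m$ of the survivors at time $t>0$, listed in random order, on the event that all the removals have taken place.

For the FEP, let $f$ be the density with respect to $\mu_{N,k}$ of the restriction of $P_t^\xi$ to $\mathcal E_{N,k}$. We call the function $\mathbf x\mapsto\bar f(\lceil Lx_1\rceil,\dots,\lceil Lx_m\rceil)$ on $[0,1]^m$ the \emph{rescaled density}. Since $\|P_t^\xi-\mu_{N,k}\|_\TV=\mu_{N,k}((1-f)_+)$, convergence of the rescaled density to $F$ in $L^1$ implies that the distance to equilibrium tends to $\int(1-F)_+$.

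\begin{lemma}\label{lem:finite}
Fix $j\ge m$ and $t>0$. Consider initial configurations with $j$ walkers, whose positions divided by $L$ converge to $\mathbf y$, and with all traps within distance $o(L)$ of $L+1$. Then the rescaled density at time $tL^2$ converges to $R_t^{\mathbf y}$ in $L^1$.
\end{lemma}

\begin{proof}
Each label is a simple random walk on $\mathbb Z$ folded onto $[L]$, where a ring of a boundary edge counts as a step across a fold. The unfolded walks are martingales. The predictable covariation of two of them is bounded in absolute value by the time the two labels spend adjacent. By \eqref{eq:heat} and \eqref{eq:nd}, this time has mean $O(L)$ over a period of length $O(L^2)$. By the martingale central limit theorem, the $j$ rescaled labels converge to independent reflected Brownian motions.

Let $J$ be an interval of length $o(L)$ containing $L$, $L+1$ and the traps. A walker is not removed before its label enters $J$. Within a further time $o_\PP(L^2)$ the label has visited all of $J$, and by then either the walker has been removed or no trap remains. The rescaled entrance times converge, jointly with the paths, to the hitting times of $1$. Those hitting times that are not zero are independent and have no atoms. If several motions start from $1$, then it is decided within time $o_\PP(L^2)$ which of them are removed, and by the Markov property this choice does not affect the limit. Hence $\tau/L^2$ and the rescaled surviving walkers at time $tL^2$ converge jointly in law to their Brownian counterparts. For $m=0$ this is the claim.

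For $m\ge1$ we must upgrade weak convergence. Fix $\delta\in(0,t/2)$, and let $h$ be the part of $f$ that comes from the event $\{\tau\le(t-2\delta)L^2\}$. By \eqref{eq:heat} and \eqref{eq:nd}, the corresponding density at time $(t-\delta)L^2$ is bounded uniformly in $L$. The spectral theorem then gives $\|h\|\le C_\delta$ and $\langle h,Hh\rangle\le C_\delta/L^2$. Apply \eqref{eq:free} with $w=zL^2$ for fixed $z\in(0,1)$. Since $(1-\prod_i b_i)^2\le\sum_i(1-b_i)$ for $b_i\in[0,1]$, we get
\[
\|\bar h-p_w^{\otimes m}\bar h\|^2\le\sum_i\bigl\langle\bar h,(1-p_w^{(i)})\bar h\bigr\rangle\le C_\delta z+o(1).
\]
For fixed $z$, the cosine coefficients of $p_w^{\otimes m}\bar h$ have Gaussian decay uniformly in $L$, so these functions are precompact in $L^2([0,1]^m)$ after rescaling. As $z$ is arbitrary, so are the functions $\bar h$. They converge weakly, and hence in $L^2$. The mass of $f-h$ is $\PP(t-2\delta<\tau/L^2\le t)$, which vanishes as $L\to\infty$ and then $\delta\to0$.
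\end{proof}

\begin{lemma}\label{lem:poisson}
Let $\omega(\mathbf y)=\frac4\pi\sum_i\cos\frac{\pi y_i}2$. Suppose that $S\to\infty$, and that $\mathbf y=\mathbf y(S)$ has at least $m$ coordinates and satisfies $e^{-\kappa S}\omega(\mathbf y)\to z\in[0,\infty)$. Then, for each $s\in\mathbb R$,
\[
R^{\mathbf y}_{S+s}\to F_{s-\kappa^{-1}\log z}\quad\text{in }L^1,\qquad\text{where }F_\infty\equiv1 .
\]
\end{lemma}

\begin{proof}
The kernel of Brownian motion reflected at $0$ and killed at $1$ is
\[
2\sum_{j\text{ odd}}e^{-\kappa j^2t}\cos\frac{j\pi y}2\cos\frac{j\pi x}2=\bigl(1+O(e^{-8\kappa t})\bigr)\,e^{-\kappa t}\,\frac4\pi\cos\frac{\pi y}{2}\,\rho_0(x).
\]
The error is uniform in $x$, $y$ and $t\ge1$, because $|\cos j\alpha|\le j|\cos\alpha|$ for odd $j$. Fix $b<s$. By Poisson approximation for independent rare events, the motions that have not hit $1$ by time $S+b$ converge in total variation to a Poisson process of intensity $ze^{-\kappa b}\rho_0(x)\,dx$.

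If $z=0$, then with high probability all the removals have occurred by time $S+b$. The survivors then move freely for a time $s-b$, and the claim follows on letting $b\to-\infty$.

Let $z>0$. As $b\to-\infty$, the Poisson process has more than $m$ points with probability tending to one. On that event its points are exactly the motions not yet removed. A killed motion with initial density $\rho_0$ has density $e^{-\kappa t}\rho_0$ after time $t$. The hitting times, shifted by $-S$, therefore form a Poisson process of intensity $z\kappa e^{-\kappa t}dt$ on $(b,\infty)$. The last removal occurs at its $(m+1)$--th largest point. Given this time, the $m$ survivors are independent with density $\rho_0$ at that moment. The map $t\mapsto ze^{-\kappa t}$ turns the intensity into Lebesgue measure. So, as $b\to-\infty$, the law of the shifted time of the last removal converges in total variation to that of $G+\kappa^{-1}\log z$. This gives the claim.
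\end{proof}

\subsection{Proofs}

We first compute the Fourier mode with which the block leaves the transient states.

\begin{lemma}\label{lem:block}
Suppose that $r\to\infty$, fix $S>0$, and start from $\xi^-$. At time $L^2(t_\theta+S)$ the process is in $\mathcal E_{N,k}$ with high probability, and
\[
Y/v^2=\sqrt2\,\beta(\theta)\,e^{-\pi^2S/2}+o_\PP(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Y} and the Markov property, it suffices to prove the statement with $S$ replaced by some sequence $s_N\to0$. We may assume that $\theta$ converges. For fixed $s>0$ we have $M(t_\theta+s)\le e^{-\kappa s}\theta$. By \eqref{eq:mean} and \eqref{eq:var}, with high probability $|\tilde A_t|\le m$ at time $L^2(t_\theta+s)$. By \eqref{eq:block} we can therefore choose $s_N\to0$ so slowly that $\tau\le t_1:=L^2(t_\theta+s_N)$ with high probability.

Suppose first that $\lim\theta<1$. Then $t_\theta$ is bounded away from zero, and so $u(t_\theta+s_N,\cdot)=u(t_\theta,\cdot)+o(\theta)$ uniformly. By \eqref{eq:mean} and \eqref{eq:var},
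\[
|\tilde A_{t_1}|=m+o_\PP(m),\qquad Y(\tilde A_{t_1})=\sqrt2LB(t_\theta)+o_\PP(m).
\]
When $\tau\le t_1$, the set $A_{t_1}$ has $m$ points and contains $\tilde A_{t_1}$. So the second estimate also holds for $A_{t_1}$. This is the claim, because $LB(t_\theta)=\beta(\theta)v^2$ and $v^2=m(1-\theta)$.

Suppose now that $\theta\to1$. Then $t_1=o(L^2)$, $v^2\sim n$ and $\beta(\theta)\to1$. On $\mathcal E_{N,k}$ we have $Y(A)=-\sum_{x\notin A}\phi(x)\le\sqrt2n$. For the lower bound, compare with the process started from the ergodic configuration $A=[m]$, for which $Y=(\sqrt2+o(1))n$. By \eqref{eq:Y}, that process has $Y=(\sqrt2+o_\PP(1))n$ at time $t_1$. Under the monotone coupling, \eqref{eq:mono} shows that the value of $Y$ for the process from $\xi^-$ is at least as large whenever $\tau\le t_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gauss}]
Let $t=t_*+sL^2$ and $\alpha=e^{-\pi^2s/2}$. Fix $S>0$ and put $t_1=L^2(t_\theta+S)$. Then
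\[
\lambda(t-t_1)=\log\bigl(\sqrt2\beta(\theta)v\bigr)+\pi^2(s-S)/2+o(1).
\]
On the event $\{\tau\le t_1\}$ we can therefore apply Proposition \ref{prop:ssep}(b) from time $t_1$, with
\[
a=e^{-\lambda(t-t_1)}Y(A_{t_1})/v .
\]

For the process started from $\xi^-$, Lemma \ref{lem:block} shows that $\tau\le t_1$ with high probability and that $a\to\alpha$ in probability. By the Markov property and \eqref{eq:hoe}, the density at time $t$ is within $o(1)$ of $e^{\alpha W-\alpha^2/2}$ in $L^1(\mu_{N,k})$. So the distance to equilibrium from $\xi^-$ tends to $\erf(\alpha/\sqrt8)$, which gives the lower bound.

By reflection, the process from $\xi^+$ has $\tau\le t_1$ with high probability and $a\to-\alpha$ in probability. Now let $\xi$ be arbitrary. Lemma \ref{lem:hit} and \eqref{eq:ttheta} give $\PP(\tau>t_1)\le3e^{-\kappa S}$ for large $N$. Couple the process monotonically with those from $\xi^-$ and $\xi^+$. When all three are in $\mathcal E_{N,k}$ at time $t_1$, \eqref{eq:mono} places its value of $a$ between the other two. Thus, outside an event of probability $3e^{-\kappa S}+o(1)$, we have $\tau\le t_1$ and $|a|\le\alpha+o(1)$, uniformly in $\xi$. Proposition \ref{prop:ssep}(b) and the convexity of total variation give
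\[
\limsup_{N\to\infty}d_{N,k}(t)\le\erf(\alpha/\sqrt8)+3e^{-\kappa S}.
\]
Letting $S\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Fix a large $S>-s$ and put $t_1=t_c-SL^2$. We first describe the state at time $t_1$ for an arbitrary initial configuration.

Fix $\delta\in(0,1/2)$. By the spectral bound used in Lemma \ref{lem:hit}, the expected number of labels that have not visited $\lfloor\delta L\rfloor$ by time $t_1$ is at most $L^{1-(1-\delta)^{-2}+o(1)}$. The same holds for the site $\lceil(1-\delta)L\rceil$. The expected number of labels that have visited neither $0$ nor $L+1$ is at most
\[
Le^{-t_1(1-\cos(\pi/(L+1)))}=L^{-3+o(1)}.
\]
Hence there is a sequence $\delta_N\to0$ such that, with high probability, every label has visited all the sites of $[0,(1-\delta_N)L]$ or all the sites of $[\delta_NL,L+1]$.

On this event, suppose that $\tau>t_1$ and choose a walker that is still alive. Up to reflection, its label has visited all of $[0,(1-\delta_N)L]$. By \eqref{eq:avoid}, every remaining trap lies to the right of $(1-\delta_N)L$. Any label that has visited $L+1$ has then visited all the traps, so \eqref{eq:avoid} also gives $A_{t_1}\subseteq\tilde A_{t_1}$.

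By \eqref{eq:mean} and \eqref{eq:var}, both $|\tilde A_{t_1}|$ and $\omega(\tilde A_{t_1}/L)$ have mean $e^{\kappa S}+o(1)$ and variance $O(e^{\kappa S})$. Put $\eta=e^{-\kappa S/3}$. With probability $1-O(\eta)-o(1)$,
\begin{equation}\label{eq:good}
m<|\tilde A_{t_1}|\le2e^{\kappa S},\qquad\bigl|e^{-\kappa S}\omega(\tilde A_{t_1}/L)-1\bigr|\le\eta,
\end{equation}
and the reflected statement holds as well.

So, outside an event of probability $O(\eta)+o(1)$ and up to reflection, the state at time $t_1$ has at most $2e^{\kappa S}$ walkers, has all its traps within $o(L)$ of $L+1$, and satisfies $e^{-\kappa S}\omega(A_{t_1}/L)\le1+\eta$. For large $S$ this description also covers the case $\tau\le t_1$, in which there are $m$ walkers and no traps. Every sequence of such states has a subsequence to which Lemma \ref{lem:finite} applies. The Markov property therefore gives
\[
\limsup_{N\to\infty}d_{N,k}(t_c+sL^2)\le\sup\Bigl\{\int(1-R^{\mathbf y}_{S+s})_+:\ e^{-\kappa S}\omega(\mathbf y)\le1+\eta\Bigr\}+O(\eta).
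\]
Letting $S\to\infty$ and applying Lemma \ref{lem:poisson} along subsequences, with $z\in[0,1]$, we obtain
\begin{equation}\label{eq:critup}
\limsup_{N\to\infty}d_{N,k}(t_c+sL^2)\le\sup_{s'\ge s}\Psi_m(s').
\end{equation}

For the process started from $\xi^-$, \eqref{eq:block} shows that $A_{t_1}=\tilde A_{t_1}$ on the event \eqref{eq:good}. The same two lemmas, now with $z=1$, show that its rescaled density at time $t_c+sL^2$ converges to $F_s$ in $L^1$. Its distance to equilibrium therefore tends to $\Psi_m(s)$, which gives the lower bound. This distance is non--increasing in time, so $\Psi_m$ is non--increasing, and the right side of \eqref{eq:critup} equals $\Psi_m(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cutoff}]
For $m\ge1$, Lemma \ref{lem:hit}, Proposition \ref{prop:ssep}(a) and the Markov property give
\[
T^{N,k}_{\rm seg}(\epsilon)\le\frac1{\kappa_L}\log\frac{4L}{\epsilon(m+1)}+\frac{\log r}{2\lambda}+O_\epsilon(L^2).
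\]
For $m=0$ the ergodic component is a single state, and the first term suffices. Since $1/\kappa_L=8k^2/\pi^2+O(k)$ and $1/(2\lambda)=k^2/\pi^2+O(k)$, the upper bound follows.

If the lower bound failed, there would be a sequence along which $\Lambda_{N,k}/\pi^2-T^{N,k}_{\rm seg}(\epsilon)/k^2\to\infty$. Then $\Lambda_{N,k}\to\infty$, and so $n\to\infty$. Pass to a subsequence on which either $m\to\infty$ or $m$ is constant. In the first case $t_*=k^2\Lambda_{N,k}/\pi^2+O(k^2)$, by \eqref{eq:ttheta} and the bounds on $\beta$ and $v$. In the second case the same holds for $t_c$. Both profiles tend to $1$ as $s\to-\infty$; for the second, note that $\Psi_m(s)\ge\PP(G>s)$. This contradicts Theorem \ref{th:gauss} or Theorem \ref{th:crit}.

If $N-k\to\infty$, then $\Lambda_{N,k}\to\infty$ and there is cutoff. If $N-k$ is bounded along a subsequence, then $T^{N,k}_{\rm seg}(1/4)=O(k^2)$ along it. On the other hand, starting from a maximiser of $|Y|$ in $\mathcal E_{N,k}$ and using \eqref{eq:Y} gives $d_{N,k}(t)\ge\frac12e^{-\lambda t}$. Thus $T^{N,k}_{\rm seg}(\epsilon)\ge\lambda^{-1}\log\frac1{2\epsilon}$, and taking $\epsilon$ small rules out cutoff.
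\end{proof}

\section{FEP on the circle}

Label the particles cyclically and keep their labels as they move. The construction of Section \ref{sec:map} then gives walkers $A_t$ and depths $D_t$ on $\mathbb T_k$, with no boundary sites. This is the SSEP with traps of \cite{EM}. Property \eqref{eq:avoid} still holds, and
\[
|A_t|=m^\circ+|D_t|,\qquad\text{where }m^\circ=2k-N .
\]
We write
\[
r^\circ=\min(m^\circ,N-k),\qquad \kappa^\circ=1-\cos(\pi/k),\qquad \lambda^\circ=1-\cos(2\pi/k).
\]

\subsection{Hitting time of the ergodic component}

Let $h_t(x)$ be the probability that a label started from $x\in\mathbb T_k$ avoids $0$ up to time $t$.

\begin{lemma}\label{lem:super}
For any initial configuration, $\EE|D_t|\le\sum_xh_t(x)\le ke^{-\kappa^\circ t}$.
\end{lemma}

\begin{proof}
The second inequality follows from the spectral theorem. Let $\Delta$ be the discrete Laplacian. We have $h_s(0)=0$, and $\frac12\Delta h_s=\partial_sh_s\le0$ away from $0$. So $h_s$ is concave and symmetric on $\{0,\dots,k\}$. It is therefore a non--decreasing concave function of the distance to $0$ in $\mathbb T_k$, which implies the triangle inequality
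\begin{equation}\label{eq:tri}
h_s(y-x)\le h_s(y-z)+h_s(z-x).
\end{equation}
Define
\[
V_s(A,D)=\frac1{|A|}\sum_{y\in A}\sum_xD(x)\,h_s(y-x).
\]
We claim that $\mathcal LV_s\le\partial_sV_s$, where $\mathcal L$ is the generator of $(A_t,D_t)$. Split each transition into the jump of a walker and, if it lands on a trap, its removal.

Let $g(y)=\sum_xD(x)h_s(y-x)$. The jumps contribute
\[
\frac1{2|A|}\sum_{y\in A}\ \sum_{y'\sim y,\ y'\notin A}\bigl(g(y')-g(y)\bigr)=\frac1{2|A|}\sum_{y\in A}\Delta g(y)=\partial_sV_s .
\]
The first equality holds because the terms with $y'\in A$ cancel in pairs. The second holds because no walker is on a trap.

It remains to show that a removal does not increase $V_s$. Suppose that there are $j$ walkers and that one of them has just landed on a trap $z$. Let $(A',D')$ be the state after its removal, so that $|D'|\le|A'|=j-1$. Let $\Sigma$ and $\Sigma'$ be the double sums in $V_s$ just before and just after the removal. Then
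\[
\Sigma-\Sigma'=\sum_{y\in A'}h_s(y-z)+\sum_xD'(x)h_s(z-x).
\]
By \eqref{eq:tri},
\[
\Sigma'\le|D'|\sum_{y\in A'}h_s(y-z)+|A'|\sum_xD'(x)h_s(z-x)\le(j-1)(\Sigma-\Sigma').
\]
Hence $\Sigma'/(j-1)\le\Sigma/j$, which proves the claim.

It follows that $V_{t-s}(A_s,D_s)$, $0\le s\le t$, is a supermartingale. Its final value is $|D_t|$, because $h_0(x)=\mathbf 1_{\{x\ne0\}}$. Its initial value is at most $\frac{|D_0|}{|A_0|}\sum_xh_t(x)\le\sum_xh_t(x)$.
\end{proof}

\begin{remark}
The proof also applies when $k=N/2$, if we set $V_s=0$ when there are no walkers. The first inequality is then an equality for a single deep trap, which therefore maximises the expected number of survivors at every time. Markov's inequality gives $\PP(\tau>t)\le ke^{-\kappa^\circ t}$. This is the upper bound with window $O(k^2)$ anticipated in \cite[Remark 1]{EM}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:hit}]
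Let $t_1=\log(k/m^\circ)/\kappa^\circ$. Lemma \ref{lem:super} gives $\EE|A_{t_1}|\le2m^\circ$. If $\tau>t_1+sk^2$, then by \eqref{eq:avoid} at least $m^\circ$ of the walkers alive at time $t_1$ have labels that do not cover $\mathbb T_k$ during $[t_1,t_1+sk^2]$. The cover time of the cycle has mean $k(k-1)/2$. So, given the past at time $t_1$, each label fails to cover with probability at most $1/(2s)$. The expected number of such walkers is at most $m^\circ/s$, and Markov's inequality concludes the proof.
\end{proof}

\subsection{Bounds on the mixing time}

We use the following estimates of Massouli\'e, with times doubled because the jump rates in \cite{Mas} equal $1$. They hold along any sequence $k(N)$.
\begin{itemize}
\item[(i)] The $\epsilon$--mixing time from ergodic initial configurations is at most $\frac{k^2}{4\pi^2}\log r^\circ+O_\epsilon(k^2)$.
\item[(ii)] $T^{N,k}_{\rm cir}(\epsilon)\ge\max\bigl\{\frac{2k^2}{\pi^2}\log\frac k{m^\circ},\ \frac{k^2}{4\pi^2}\log r^\circ\bigr\}-O_\epsilon(k^2)$.
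\end{itemize}
Estimate (i) is \cite[Propositions 3.3 and 3.4]{Mas}. As noted there, the threshold $a_N$ in those statements may diverge arbitrarily slowly. For bounded $r^\circ$ the bound $O_\epsilon(a_N^2k^2)$ thus holds for every such $a_N$, which gives $O_\epsilon(k^2)$. Estimate (ii) is \cite[Propositions 3.1, 3.2 and 3.5]{Mas}, and its first term is due to \cite{EM}.

\begin{proof}[Proof of Theorem \ref{th:circle}]
It suffices to show that every sequence $k(N)$ has a subsequence along which the error is $O_\epsilon(k^2)$. The upper bound follows from Proposition \ref{prop:hit}, estimate (i) and the Markov property. The lower bound follows from (ii) if either $m^\circ$ or $k/m^\circ$ is bounded. We may therefore assume that $m^\circ\to\infty$ and $m^\circ/k\to0$, so that $r^\circ=m^\circ$.

Start with all the particles in one block. There is then a single trap, which we place at $0$, and a walker on every other site. Let $\tilde A_t$ now be the set of positions of the labels that have not visited $0$. Then \eqref{eq:block} holds with $m^\circ$ in place of $m$, and \eqref{eq:var} applies to $\tilde A_t$. When $t/k^2\to\infty$, the sine expansion of the killed walk gives, uniformly in $x$,
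\[
\PP(x\in\tilde A_t)=\Bigl(\frac4\pi\sin\frac{\pi x}{k}+o(1)\Bigr)e^{-\kappa^\circ t},\qquad 0<x<k .
\]
As in Lemma \ref{lem:block}, we can choose $s_N\to0$ such that, at time
\[
t_1=\frac1{\kappa^\circ}\Bigl(\log\frac{8k}{\pi^2m^\circ}+s_N\Bigr),
\]
the process is ergodic with high probability and $|A_{t_1}\setminus\tilde A_{t_1}|=o_\PP(m^\circ)$. Let $Z(A)=\sum_{x\in A}e^{2\pi ix/k}$. Then
\[
\frac{Z(A_{t_1})}{m^\circ}\to\int_0^1\frac\pi2\sin(\pi x)\,e^{2\pi ix}\,dx=-\frac13\qquad\text{in probability}.
\]

Fix $s>0$ and let $t_2=t_1+(\frac12\log m^\circ-s)/\lambda^\circ$. The function $Z$ is an eigenfunction of the SSEP on $\mathbb T_k$ with decay rate $\lambda^\circ$. So, conditionally on the state at time $t_1$ and with high probability, $Z(A_{t_2})$ has a mean of modulus $(\frac13+o(1))e^s\sqrt{m^\circ}$. By \eqref{eq:var} its conditional variance is at most $4m^\circ$.

The modulus $|Z|$ does not depend on the cyclic labelling, so it is a function of the FEP configuration. Letting time tend to infinity in the same moment estimates gives $\nu_{N,k}(|Z|^2)\le4m^\circ$. Applying Chebyshev's inequality to the event $\{|Z|\ge e^s\sqrt{m^\circ}/6\}$ under both laws, the distance to equilibrium at time $t_2$ is at least $1-288e^{-2s}-o(1)$. This exceeds $\epsilon$ for a large fixed $s$. Since $t_2=\frac{k^2}{4\pi^2}\Lambda_{N,k}+O_s(k^2)$, the lower bound follows.
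\end{proof}

\end{document}
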